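\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\smallsetminus}
\newcommand{\git}{/\!\!/}
\newcommand{\Xlf}{X^{\ell\! f}}
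\renewenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf All the symplectic quotients at once}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We show that the unstable $\A^1$-homotopy type of a Nakajima quiver variety with generic
stability depends neither on the stability condition nor on the value of the moment map,
and that the twisted Dolbeault and de Rham moduli spaces for $SL_n$ are $\A^1$-equivalent.
Both statements follow from an algebraic version of Ehresmann's theorem, which rests on a
nonabelian form of homotopy purity.
\end{quote}}
\bigskip

\noindent
A symplectic quotient $M_{\la,\theta}=\mu^{-1}(\la)\git_\theta\, G$ of a cotangent bundle
$T^*V$ depends on two parameters, a value $\la$ of the moment map and a linearization
$\theta$. In the standard examples, varying these parameters changes the algebraic variety
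but, while it stays smooth, does not change the underlying manifold. The usual proofs
use a hyperk\"ahler metric or the flow of a $C^\infty$ vector field.

For a torus $G$ and a regular value $\la$, Proudfoot \cite{Pr} found an algebraic
explanation. He showed that the quotient is an affine bundle over the prevariety $\Xlf$
glued from the GIT quotients of $V$, in which $\la$ does not appear. When the action is free,
it follows that these quotients are {\em $\A^1$-equivalent}, that is, isomorphic in the
unstable homotopy category of Morel and Voevodsky \cite{MV}. If $G$ is nonabelian, or if
$\la=0$, the fibers of $\mu^{-1}(\la)\to V$ can jump in dimension, and the affine bundle is
lost. We prove that its homotopical consequence nevertheless holds very generally
(Theorem \ref{main}).

\begin{theorem*}
Let $\Gm$ act on a smooth connected quasiprojective complex variety $\cM$, with projective
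fixed locus, in such a way that $\lim_{t\to 0}t\cdot m$ exists for every $m$. Let $\cM\to B$ be
a smooth equivariant map to a vector space with positive weights. If one fiber is stably
rational, then the inclusion of every fiber into $\cM$ is an $\A^1$-equivalence.
\end{theorem*}

\noindent Here are three applications.

\vspace{.2cm}
\noindent{\bf Quiver varieties.}
For a fixed quiver, dimension vector and framing, the Nakajima varieties $M_{\la,\theta}$ with
$\theta$ generic and $\la$ arbitrary are all $\A^1$-equivalent (Corollary \ref{quiver}). For
instance, the Hilbert scheme of $n$ points in the plane is $\A^1$-equivalent to
Calogero--Moser space \cite{Wi}, which is affine.

\vspace{.2cm}
\noindent{\bf Higgs bundles.}
Nonabelian Hodge theory identifies Higgs bundles on a curve with connections by solving a
partial differential equation. For coprime rank and degree and fixed determinant, the two
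moduli spaces are $\A^1$-equivalent (Corollary \ref{higgs}).

\vspace{.2cm}
\noindent{\bf Symplectic resolutions.}
The projective symplectic resolutions of a stably rational symplectic cone are
$\A^1$-equivalent to each other and to the fibers of their universal Poisson deformations.
Without any rationality assumption, the affine fibers all have the same classification of
algebraic vector bundles in every rank (Corollary \ref{res}).

\vspace{.2cm}
The additive shadows of the theorem are known. Nakajima used the Bia{\l}ynicki-Birula
decomposition of $\cM$ to compare point counts of quiver varieties \cite[Appendix]{CBVdB},
and we will use the same decomposition. The statement for cohomology is in \cite{HRV}
(see also \cite{HT}), and the statement for Voevodsky motives is due to Hoskins and Pepin
Lehalleur \cite{HPL}. Totaro \cite{To} studied the related inclusion of the core into $\cM$,
and proved that it becomes an $\A^1$-equivalence after suspension.

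For a cohomology theory, one can add the strata one at a time using the five lemma. A homotopy
type also records how each stratum is attached to the preceding ones. In topology the attaching
map comes from a tubular neighborhood. Algebraic varieties do not have such neighborhoods,
and Levine's substitute \cite{Le} is a stable one. The difficulty is real: for hypotheses weak
enough to suffice for cohomology, the unstable statement is false (Remark \ref{false}). We show
that the only obstruction lies in the sheaf of connected components. More precisely, maps into
a {\em connected} motivic space can be compared one stratum at a time (Theorem \ref{glue}).

The essential case is that of the fundamental group, which we treat in Section \ref{spec} by
specializing torsors from the complement of a subvariety to its punctured normal bundle.
Section \ref{gluing} deduces the gluing theorem, and Section \ref{family} applies it to
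families of quotients.

\section{A specialization functor}\label{spec}

We work over $\C$, and all sheaves, torsors and cohomology groups are taken in the Nisnevich
topology. A sheaf of groups $\cG$ on the category of smooth varieties is {\em strongly
$\A^1$-invariant} if the groupoid $\Tors(X)$ of right $\cG$-torsors on $X$ satisfies
$\Tors(X)\simeq\Tors(X\times\A^1)$ for all $X$. Fix such a sheaf. By Morel's work
\cite[\S 2.1 and \S 6.1]{M2}, it is {\em unramified}: restriction $\cG(X)\to\cG(U)$ is injective
if $U$ is open and dense, and bijective if $X\sm U$ has codimension at least two. The same is
then true of sections of any torsor. In particular, $\Tors(X)\to\Tors(U)$ is fully faithful in
the second case.

We extend $\cG$ and $\Tors$ by continuity to essentially smooth schemes, such as
henselizations, and these properties persist. A {\em neighborhood} of a closed subscheme
$C\subset X$ is an \'etale map $X'\to X$ that is an isomorphism over $C$, or a limit of such maps.
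Torsors on $X'$ and on $X\sm C$ that are identified over $X'\sm C$ glue to a torsor on $X$.
Every torsor on a henselian local scheme is trivial.

The proof of our first lemma uses the familiar device of moving a local problem to a projective
line, as in Gabber's proof of the Gersten conjecture (see \cite{CHK,M2}).

\begin{lemma}\label{local}
Let $X$ be the henselization of a smooth variety at a point $x$ of codimension $c$ with residue
field $K$.
\begin{enumerate}
\item[\rm(a)] If $D\subset X$ is a regular divisor, every torsor on $X\sm D$ is trivial.
\item[\rm(b)] Every torsor on $X\times\Gm$ is trivial.
\item[\rm(c)] Let $P$ be a torsor on $X\sm\{x\}$. If $c\geq 3$, then $P$ is trivial. If $c=2$,
then $X$ can be identified with the henselization of $\A^2_K$ at the origin in such a way that
$P$ is pulled back from $\A^2_K\sm\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be $D$ in case (a) and $\{x\}$ in case (c), and let $P$ be a torsor on $X\sm W$. It is
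trivial at the generic point, so we may trivialize it away from a hypersurface $C\supset W$.

Choose a coefficient field and regular parameters $x_1,\ldots,x_{c-1},y$, with $D=\{y=0\}$ in case
(a). Replacing $x_i$ by $x_i-a_iy$ for general $a_i\in K$, we may assume that $C$ does not
contain the $y$-axis. If $Y$ is the henselization of $\A^{c-1}_K$ at the origin, then $X$ is the
henselization of $Y\times\A^1$ at the origin. On an \'etale model of $X$, the map $C\to Y$ is
quasifinite at $x$. Since $Y$ is henselian, it follows that $C$ is finite over $Y$. The map
$C\to Y\times\PP^1$ is thus finite and unramified, and $C$ has one closed point, with trivial
residue extension. Hence this map is a closed immersion, and $X$ is a neighborhood of its image.
Gluing $P$ to the trivial torsor on the complement of $C$, we obtain a torsor
$$P'\ \text{ on }\ (Y\times\PP^1)\sm W$$
that pulls back to $P$. Since $Y\times(\PP^1\sm\{0\})$ is an affine line over $Y$, the torsor $P'$
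is trivial there. This proves (a).

In case (c), the restriction of $P'$ to $(Y\sm\{0\})\times\A^1$ is pulled back from the section
$y=1$, on which it is trivial. So $P'|_{Y\times\A^1\sm\{x\}}$ is trivial away from the $y$-axis.
If $c\geq3$, the axis has codimension at least two, and the trivialization extends. If $c=2$,
then $Y\times\A^1$ is a neighborhood of the $y$-axis in $\A^2_K$, and we may glue $P'$ to the
trivial torsor on the complement of the axis.

For (b), the henselization of $X\times\A^1$ at $(x,0)$ is a neighborhood of $X\times\{0\}$. By (a)
and gluing, a torsor on $X\times\Gm$ extends to $X\times\A^1$, where it is trivial.
\end{proof}

A {\em pair} $(X,Z)$ will be a smooth variety with a smooth closed subvariety of pure positive
codimension. We write $N$ for the normal bundle, and $\nu:N^\times\to Z$ for the complement of
its zero section. A {\em map of pairs} $f:(X,Z)\to(X_1,Z_1)$ is a map transverse to $Z_1$ with
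$f^{-1}(Z_1)=Z$. It induces a map $df:N^\times\to N_1^\times$.

Suppose first that $Z=D$ is a divisor, and let $i$ and $j$ be the inclusions of $D$ and $X\sm D$.
On the small Nisnevich site of $D$ we have sheaves of groups
$$\cL^+=i^{-1}\cG_X\ \subset\ \cL=i^{-1}j_*\cG_{X\sm D}
\qquad\text{and}\qquad
\cN^+=\cG_D\ \subset\ \cN=\nu_*\cG_{N^\times}.$$
Thus $\cL$ consists of germs of sections on punctured neighborhoods of $D$. Let $\cK$ be the
kernel of the restriction map $\cL^+\to\cN^+$.

A {\em linearization} is an \'etale map of pairs $\rho:(X,D)\to(N,D)$ that induces the identity
on $D$ and on its normal bundle. Linearizations exist Nisnevich-locally near each point of $D$.
Indeed, since $D$ is smooth we may locally choose a retraction $r:X\to D$ and an equation $u$ for
$D$, and put $\rho=(r,u):X\to D\times\A^1=N$. Locally every linearization has this form.

\begin{lemma}\label{hom}
There is a homomorphism $s:\cL\to\cN$, compatible with maps of pairs, which extends the
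restriction map $\cL^+\to\cN^+$ and induces a bijection $\cL/\cL^+\to\cN/\cN^+$. It satisfies
$s\circ\rho^*=\operatorname{id}$ for every linearization $\rho$.
\end{lemma}

\begin{proof}
We work locally and fix a linearization $\rho=(r,u)$. We claim that the map of sheaves of sets
\begin{equation}\label{factor}
\cN\times\cK\to\cL,\qquad(\gamma,\kappa)\mapsto\rho^*\gamma\cdot\kappa
\end{equation}
is bijective. Let $D^h\subset X^h$ be the henselizations at a point of an \'etale scheme over $D$.
Then $X^h$ is a neighborhood of the zero section in $D^h\times\A^1$. An element
$g\in\cG(X^h\sm D^h)$ glues the trivial torsors on $X^h$ and $D^h\times\Gm$ to a torsor on
$D^h\times\A^1$. This torsor is trivial, so $g=\rho^*\gamma\cdot\kappa$ with
$\gamma\in\cG(D^h\times\Gm)$ and $\kappa\in\cG(X^h)$. Absorbing $\kappa|_{D^h}$ into $\gamma$, we
may take $\kappa\in\cK$. If $\rho^*\gamma\in\cK$, then by the sheaf property $\gamma$ extends to
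$D^h\times\A^1$ with value $1$ on the zero section, so $\gamma=1$. This proves the claim.

Define $s_\rho(\rho^*\gamma\cdot\kappa)=\gamma$. Since $\cL^+$ corresponds to $\cN^+\times\cK$ under
\eqref{factor}, it remains to show that $s_\rho$ is a homomorphism, independent of $\rho$, and
compatible with maps of pairs.

As in \cite{Le}, we use homotopies that are defined only near $D$. Let $\tilde g$ be a section
over all of $D\times\A^1$ of the sheaf $\cL$ attached to the pair $(X\times\A^1,D\times\A^1)$.
Then $s_{\rho\times 1}(\tilde g)$ lies in $\cG(N^\times\times\A^1)=\cG(N^\times)$. The factorization
\eqref{factor} commutes with restriction to a value of $t\in\A^1$, and so
\begin{equation}\label{homotopy}
s_\rho(\tilde g|_{t=0})=s_\rho(\tilde g|_{t=1}).
\end{equation}
To produce such sections, put
$$\tilde X=\{(x,t,x')\in X\times\A^1\times X\mid \rho(x')=t\rho(x)\},\qquad m(x,t,x')=x'.$$
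This is a neighborhood of $D\times\A^1$ in $X\times\A^1$. Near $D$, the map $m$ is the identity at
$t=1$ and is $r$ at $t=0$. Unless $m$ is written, functions and sections will be pulled back to
$\tilde X$ by the first projection.

Let $g=\rho^*\gamma\cdot\kappa$ and $g'=\rho^*\gamma'\cdot\kappa'$. After shrinking, we may assume
that all factors are globally defined and that $\kappa|_D=1$. The section
$\rho^*\gamma\cdot m^*\kappa\cdot g'$ is equal to $gg'$ at $t=1$ and to
$\rho^*(\gamma\gamma')\cdot\kappa'$ at $t=0$. By \eqref{homotopy}, $s_\rho(gg')=\gamma\gamma'$.

Finally, let $f:(X,D)\to(X_1,D_1)$ be a map of pairs and $\rho_1=(r_1,u_1)$ a linearization of the
target. We must show that $s_\rho\circ f^*=df^*\circ s_{\rho_1}$. Both sides are homomorphisms that
kill $\cK_1$, so it suffices to evaluate them on $\rho_1^*\gamma$. Write $u_1\circ f=au$, where $a$
is a unit, and consider
$$\phi=\big(r_1\circ f\circ m,\ (a\circ m)\,u\big):\tilde X\to D_1\times\A^1=N_1.$$
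The preimage of the zero section is exactly $D\times\A^1$, so $\phi^*\gamma$ is a section to which
\eqref{homotopy} applies. We have $\phi=\rho_1\circ f$ at $t=1$ and $\phi=df\circ\rho$ at $t=0$.
Therefore
$$s_\rho(f^*\rho_1^*\gamma)=s_\rho(\rho^*df^*\gamma)=df^*\gamma,$$
as required. Taking $f$ to be the identity shows that $s_\rho$ does not depend on $\rho$, so the
local maps glue.
\end{proof}

The next theorem says that torsors on $X$ behave as though $Z$ had a tubular neighborhood.

\begin{theorem}\label{purity}
For every pair $(X,Z)$ there is a functor $\spe$ and a $2$-cartesian square of groupoids
$$\begin{CD}
\Tors(X) @>>> \Tors(Z)\\
@VVV @VV{\nu^*}V\\
\Tors(X\sm Z) @>{\spe}>> \Tors(N^\times),
\end{CD}$$
in which the unlabeled arrows are restrictions. The square is compatible with maps of pairs.
\end{theorem}

\begin{proof}
Suppose first that $Z=D$ is a divisor. By Lemma \ref{local}(b), the functor $\nu_*$ identifies
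$\cG$-torsors on $N^\times$ with $\cN$-torsors on $D$. If $P$ is a torsor on $X\sm D$, then
$i^{-1}j_*P$ is an $\cL$-torsor by Lemma \ref{local}(a). We define $\spe P$ by
$$\nu_*\spe P=(i^{-1}j_*P)\times^{\cL}\cN,$$
using the homomorphism $s$. The square commutes because $s$ extends $\cL^+\to\cN^+$, and it is
compatible with maps of pairs because $s$ is.

An extension of $P$ to $X$ is a $\cG$-subtorsor of $j_*P$, that is, a section of $(j_*P)/\cG$.
This sheaf is a point away from $D$, so its sections are those of $(i^{-1}j_*P)/\cL^+$ over $D$.
A descent of $\spe P$ to $D$ is a section of $(\nu_*\spe P)/\cN^+$. The last two sheaves are
identified by Lemma \ref{hom}. Thus the two vertical functors have the same fibers, and the square
is cartesian. We note also that
\begin{equation}\label{linear}
\spe P\cong P\quad\text{if $X=N$ and $Z$ is the zero section,}
\end{equation}
since the identity of $N$ is a linearization.

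Now let $Z$ have codimension at least two. Blowing up $Z$ changes neither $X\sm Z$ nor $N^\times$,
and it is functorial for maps of pairs. We define $\spe$ using the exceptional divisor. This gives
a commutative square, compatible with maps of pairs, and \eqref{linear} remains true. Both vertical
functors are now fully faithful, the right one because $\Tors(Z)\simeq\Tors(N)$. So we need only
show that $P$ extends to $X$ whenever $\spe P$ descends to $Z$.

Extend $P$ to a maximal open set $U\supset X\sm Z$, and suppose that $x$ is a generic point of
$X\sm U$. If $x$ has codimension at least three, then $P$ is trivial on the punctured
henselization at $x$ by Lemma \ref{local}(c), and gluing extends it across $x$. Otherwise $x$ has
codimension two and is a generic point of $Z$. Spreading out Lemma \ref{local}(c), we find an open
set $Z'\subset Z$ containing $x$, a pair $(X',Z')$ with \'etale maps of pairs
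$$(X,Z)\longleftarrow(X',Z')\overset{\rho}{\longrightarrow}(Z'\times\A^2,\,Z'\times\{0\})$$
that restrict to the obvious maps on $Z'$, and a torsor $Q$ on $Z'\times(\A^2\sm\{0\})$ with
$\rho^*Q\cong P|_{X'\sm Z'}$. By naturality and \eqref{linear}, $\spe P\cong d\rho^*Q$ over $Z'$.
Hence $Q$ descends to $Z'$, and so it extends over the zero section. Again gluing extends $P$
across $x$. In both cases we contradict the maximality of $U$.
\end{proof}

\section{A gluing theorem}\label{gluing}

A {\em motivic space} is a sheaf of spaces $\cX$ on smooth varieties with
$\cX(X)\simeq\cX(X\times\A^1)$ for all $X$. It is {\em connected} if its sheaf $\pi_0$ is a point.
Every smooth variety has a universal map $X\to LX$ to a motivic space \cite{MV}. By definition,
$X$ is {\em $\A^1$-connected} if $LX$ is connected, and $f$ is an $\A^1$-equivalence if $Lf$ is an
equivalence.

We will call $f:X\to Y$ a {\em connected equivalence} if $\Map(Y,\cX)\to\Map(X,\cX)$ is an
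equivalence for every connected motivic space $\cX$. By the Yoneda lemma, a connected equivalence
between $\A^1$-connected varieties is an $\A^1$-equivalence.

A sheaf of abelian groups is {\em strictly $\A^1$-invariant} if all of its cohomology groups are
$\A^1$-invariant. Morel proves that a pointed connected sheaf of spaces is motivic if and only if
its $\pi_1$ is strongly $\A^1$-invariant and its higher homotopy sheaves are strictly
$\A^1$-invariant \cite[\S 6.1]{M2} (see also \cite{Ba}). If $\cG$ acts on an abelian sheaf $A$ and
$P$ is a $\cG$-torsor, we write $A_P$ for the twist of $A$ by $P$, or by any pullback of $P$.

\begin{lemma}\label{whitehead}
A map $f:X\to Y$ of smooth varieties is a connected equivalence if and only if the following hold
for every strongly $\A^1$-invariant sheaf $\cG$.
\begin{enumerate}
\item[\rm(a)] The functor $f^*:\Tors(Y)\to\Tors(X)$ is an equivalence.
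\item[\rm(b)] The map $H^*(Y;A_P)\to H^*(X;A_P)$ is an isomorphism for every strictly
$\A^1$-invariant $\cG$-module $A$ and every torsor $P$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\geq2$, let $K^{\cG}(A,n)$ be the homotopy quotient of $K(A,n)$ by $\cG$. Both this space and
$B\cG$ are connected and motivic. The fiber over $P$ of
$$\Map(Y,K^{\cG}(A,n))\to\Map(Y,B\cG)=\Tors(Y)$$
has homotopy groups $H^{n-i}(Y;A_P)$. So (a) and (b) together say that $f$ induces equivalences on
maps into all of these spaces. In particular, they are necessary.

Conversely, a connected motivic space $\cX$ has a base point and is the limit of its Postnikov
tower. The first stage is $B\cG$ with $\cG=\pi_1\cX$, and each further step $\cX_n\to\cX_{n-1}$ is
pulled back from $B\cG\to K^{\cG}(\pi_n\cX,n+1)$ \cite[Appendix B]{M2}, \cite[\S 6]{AF}. Mapping
spaces preserve limits in the target, so the conditions are sufficient.
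\end{proof}

\begin{theorem}\label{glue}
Let $f:(X,Z)\to(X_1,Z_1)$ be a map of pairs. If the three maps
$$X\sm Z\to X_1\sm Z_1,\qquad Z\to Z_1,\qquad N^\times\to N_1^\times$$
are connected equivalences, then so is $f$.
\end{theorem}

\begin{proof}
We check the conditions of Lemma \ref{whitehead}. Condition (a) holds at three corners of the square
in Theorem \ref{purity}, and therefore at the fourth.

For (b), let $\mathcal D$ be the deformation of $X$ to the normal bundle of $Z$. There are maps of
pairs
$$(X,Z)\longrightarrow(\mathcal D,\,Z\times\A^1)\longleftarrow(N,Z),$$
which are defined over $X$ and are functorial for maps of pairs. For any torsor $P$ on $X$, they give
\begin{equation}\label{supports}
R\Gamma_Z(X;A_P)\longleftarrow R\Gamma_{Z\times\A^1}(\mathcal D;A_P)
\longrightarrow R\Gamma_Z(N;A_P).
\end{equation}
If $P$ is trivial, these are quasi-isomorphisms by the homotopy purity theorem
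\cite[\S 3, Theorem 2.23 and Proposition 2.24]{MV}. All three terms satisfy Nisnevich descent in
$X$, and $P$ is locally trivial, so they are quasi-isomorphisms for every $P$.

Now take $P$ on $X_1$. By hypothesis, $N\to N_1$ and $N^\times\to N_1^\times$ induce isomorphisms on
cohomology with coefficients in $A_P$. They therefore induce an isomorphism on cohomology supported
on the zero section, and \eqref{supports} gives $H^*_{Z_1}(X_1;A_P)\cong H^*_Z(X;A_P)$. The five
lemma and the hypothesis on complements give (b).
\end{proof}

To pass from connected equivalences to $\A^1$-equivalences, we use a consequence of Morel's
connectivity lemma.

\begin{lemma}\label{dense}
A smooth irreducible variety $X$ with a dense $\A^1$-connected open subset is $\A^1$-connected.
\end{lemma}

\begin{proof}
The map $X\to LX$ is homotopic to a constant at the generic point, and hence on a dense open set
$U$. It therefore factors through $X/U$, which is $\A^1$-connected \cite[Lemma 6.1.4]{M1}. Since
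$X\to\pi_0LX$ is a surjection of sheaves \cite[\S 2, Corollary 3.22]{MV}, $LX$ is connected.
\end{proof}

\section{A family of quotients}\label{family}

Let $\Gm$ act on a smooth connected quasiprojective variety $\cM$ so that every point has a limit as
$t\to0$. Let $B$ be a representation of $\Gm$ with positive weights, let $\pi:\cM\to B$ be smooth and
equivariant, and put $M_\la=\pi^{-1}(\la)$. We write $F_0$ for the fixed component that contains the
limit of a general point.

\begin{theorem}\label{main}
For every $\la\in B$, the inclusion $M_\la\to\cM$ is a connected equivalence. If $F_0$ is
$\A^1$-connected, then it is an $\A^1$-equivalence. This is the case if $F_0$ is projective and some
fiber of $\pi$ is stably rational.
\end{theorem}

\begin{proof}
Let $F_0,F_1,\ldots$ be the fixed components, and let $\mathcal Z_i$ be the set of points with limit
in $F_i$. By \cite{BB}, $\mathcal Z_i$ is smooth and locally closed, and Zariski-locally on $F_i$ it
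is equivariantly the product of $F_i$ with the positive weight part of the tangent space. Embed $\cM$
equivariantly in a projective space, and order the $F_i$ by the weight spaces that contain them. Then
each union $\mathcal Z_0\cup\dots\cup\mathcal Z_i$ is open.

At a fixed point, $d\pi$ is surjective and equivariant, so it is already surjective on the positive
weight part. Over a small affine open set $\Spec R\subset F_i$, the ring of functions on
$\mathcal Z_i$ is a positively graded polynomial ring over $R$, and the coordinates of $\pi$ can be
completed to a homogeneous basis of its indecomposables. Such a basis is a set of free generators.
Hence, locally on $F_i$, we have an equivariant isomorphism
\begin{equation}\label{product}
\mathcal Z_i\cong F_i\times\A^{a_i}\times B
\end{equation}
under which $\pi$ is the last projection.

By noetherian induction we may cut each $F_i$ into smooth irreducible affine pieces $S$ over which
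\eqref{product}\ holds, each piece being open in the complement of the earlier ones. The normal bundle
of $S\times\A^{a_i}\times B$ in $\cM$ is equivariant, hence pulled back from $S$, so we may also
arrange that it is trivial. We have now built $\cM$ as an increasing union of open sets, adding at
each step a closed stratum $S\times\A^{a_i}\times B$. The fiber $M_\la$ meets this stratum
transversely in $S\times\A^{a_i}\times\{\la\}$. The inclusion of this intersection is an
$\A^1$-equivalence, and remains one after taking the product with $\A^c\sm\{0\}$. Induction and
Theorem \ref{glue} give the first assertion.

By \eqref{product}, both $\cM$ and $M_\la$ have dense open subsets that are Zariski-locally trivial
affine space fibrations over $F_0$. If $F_0$ is $\A^1$-connected, then so are $\cM$ and $M_\la$ by
Lemma \ref{dense}, and the second assertion follows. The same fibrations show that every fiber is
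irreducible and stably birational to $F_0$. Finally, a smooth projective stably rational variety is
$\A^1$-connected \cite[Theorem 2.3.6]{AM}.
\end{proof}

Let a reductive group $G$ act linearly on a symplectic vector space $W$, with quadratic moment map
$\mu$, and put $B=\Hom(G,\Gm)\otimes\C\subset\mathfrak g^*$. Call a character $\theta$ {\em free} if
$G$ acts freely on the $\theta$-semistable locus of $\mu^{-1}(0)$.

\begin{corollary}\label{quot}
The quotients $M_{\la,\theta}$ with $\la\in B$ and $\theta$ free are all joined by zigzags of
connected equivalences. If one of them is irreducible and stably rational, then they are all
$\A^1$-equivalent.
\end{corollary}

\begin{proof}
The variety $\cM_\theta=\mu^{-1}(B)\git_\theta\,G$ is projective over the affine quotient. Thus the
action induced by scaling $W$ has projective fixed locus, and every point has a limit, which lies in
$M_{0,\theta}$. The set of points whose closed orbit is not free is closed, by Luna's slice theorem.
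It is also $\Gm$-invariant and disjoint from $M_{0,\theta}$, so it is empty. Hence $G$ acts freely on
the whole semistable locus of $\mu^{-1}(B)$, and $\cM_\theta\to B$ is smooth. Theorem \ref{main}
applies to each component of $\cM_\theta$.

It remains to find a fiber common to all of the families $\cM_\theta$. Choose $\la\in B$ outside of
every rational hyperplane. Suppose that $w\in\mu^{-1}(\la)$ has a limit $w_0$ under a cocharacter
$\sigma$. Then $\sigma$ fixes $w_0$, so
$\langle\la,\sigma\rangle=\langle\mu(w_0),\sigma\rangle=0$, and $\sigma$ annihilates all of $B$. By the
Hilbert--Mumford criterion, $w$ is semistable for every $\theta$. So $M_{\la,\theta}$ is the affine
quotient, independently of $\theta$.
\end{proof}

\begin{example}
If $G$ is a torus and $W=T^*V$, then the general fiber is an affine bundle over the toric prevariety
$\Xlf$ \cite[Corollary 1.5]{Pr}, and is therefore rational. So every hypertoric variety with $\theta$
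free is $\A^1$-equivalent to $\Xlf$, including those with $\la=0$.
\end{example}

Now let $V$ be the space of representations of a quiver with indivisible dimension vector $\alpha$,
let $W=T^*V$, and let $G=\big(\prod_i GL_{\alpha_i}\big)/\Gm$. Loops and multiple edges are allowed.
Framed quiver varieties are included by adding a vertex of dimension one \cite{CB1}. A character
$\theta$ is {\em generic} if $\theta\cdot\beta\neq0$ for all $0<\beta<\alpha$, and a generic
character is free.

\begin{corollary}\label{quiver}
The quiver varieties $M_{\la,\theta}$, with $\la\in B$ arbitrary and $\theta$ generic, are all
$\A^1$-equivalent.
\end{corollary}

\begin{proof}
If one of them is empty, then all of them are. Otherwise take $\la$ outside of every rational
hyperplane. By Corollary \ref{quot}, it suffices to show that $M=\mu^{-1}(\la)/G$ is irreducible and
stably rational.

By \cite[Theorems 1.2 and 4.4]{CB1}, $\alpha$ is a root and $\mu^{-1}(\la)$ is irreducible.
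Reflecting $(\alpha,\la)$ at a loop-free vertex $i$ with $\la_i\neq0$ does not change $M$
\cite[Lemma 2.2]{CB2}. So we may assume that $\alpha$ is a simple root or lies in the fundamental
region. Since $\alpha$ is indivisible, a general representation then has only scalar endomorphisms
\cite{Ka}. Over the open set of such representations, $\mu^{-1}(\la)\to V$ is an affine bundle, by the
exact sequence of \cite{CB1} that is used in \cite{Pr}. Hence $\mu^{-1}(\la)$ is rational.

Choose integers $a_i$ with $\sum a_i\alpha_i=1$. Then $G$ is isomorphic to the kernel of
$\prod\det_i^{a_i}$, which is an extension of a torus by $\prod SL_{\alpha_i}$. So principal
$G$-bundles are Zariski-locally trivial, and $\mu^{-1}(\la)$ is birational to $M\times G$. As $G$ is
rational, $M$ is stably rational.
\end{proof}

Next fix a smooth projective curve of genus at least two, a point on it, and coprime integers $n$ and
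$d$. Let $M_{\rm Dol}$ be the moduli space of stable trace-free Higgs bundles of rank $n$ with fixed
determinant of degree $d$. Let $M_{\rm dR}$ be the moduli space of connections of rank $n$ with fixed
determinant, having a logarithmic pole with scalar residue $-d/n$ at the chosen point.

\begin{corollary}\label{higgs}
The varieties $M_{\rm Dol}$ and $M_{\rm dR}$ are $\A^1$-equivalent.
\end{corollary}

\begin{proof}
They are the fibers over $0$ and $1$ of the moduli space of $\la$-connections. This space is connected,
quasiprojective and smooth over $\A^1$, and its scaling action has all limits and projective fixed
locus \cite{Si,HT}. A dense open subset of $M_{\rm Dol}$ is the cotangent bundle of the moduli space of
stable bundles with fixed determinant, which is rational \cite{KS}. Apply Theorem \ref{main}.
\end{proof}

Finally, let $M\to Y$ be a conical symplectic resolution. Its universal Poisson deformation is a
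smooth $\Gm$-equivariant family $\cM\to H^2(M;\C)$, with positive weight on the base, and $\cM$ is
projective over an affine cone. The general fibers are affine, and they are the same for all
projective symplectic resolutions of $Y$ \cite{Na}, \cite[\S 2]{BPW}.

\begin{corollary}\label{res}
If $Y$ is stably rational, then its projective symplectic resolutions and the fibers of their
universal Poisson deformations are all $\A^1$-equivalent. For arbitrary $Y$, any two affine fibers of
$\cM$ have canonically bijective sets of isomorphism classes of algebraic vector bundles of each rank.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main} by passing through a general fiber. On a smooth
affine variety, vector bundles of rank $r$ are classified by maps to the connected motivic space
$LBGL_r$ \cite{M2,AHW}. So the second statement follows from the first assertion of the same theorem.
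\end{proof}

\begin{remark}\label{false}
The connectedness hypothesis in Theorem \ref{main} cannot be dropped. As in \cite[Remark 2.2]{Pr}, let
$G=\Gm$ act with weights $1$ and $-1$ on $V=\C^2$, with coordinates $x$ and $y$. Let
$\cM\subset\cM_\theta$ be the open set $xy\neq1$, with the action that scales cotangent vectors. All
limits exist. The fiber $M_1$ is an affine bundle over the curve $\A^1\sm\{1\}$ with a doubled origin.
This curve is an $\A^1$-invariant sheaf of sets, so it is equal to $LM_1$, and its two origins are
distinct points of $\pi_0LM_1$. In $\cM$, however, every point with $xy=0$ flows into the exceptional
$\PP^1$. Hence these two points become equal in $\pi_0L\cM$.

We do not know whether every conical symplectic resolution is $\A^1$-connected, so the rationality
hypothesis in Corollary \ref{res} may be unnecessary.
\end{remark}

\end{document}
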